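\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\CLP}{\mathsf{CLP}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Tests}{\mathcal{T}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\wlmp}{\textsf{\upshape Weighted Linear Matroid Parity}}
\newcommand{\wdmp}{\textsf{\upshape Weighted Linear Delta-Matroid Parity}}
\newcommand{\pfdeg}{\textsf{\upshape Pfaffian Degree}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}

\title{Weighted Linear Matroid Parity is in Catalytic Logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

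\begin{document}
\maketitle

\begin{abstract}
Given a list of pairs of vectors, the linear matroid parity problem asks for as many pairs as possible whose vectors are linearly independent. It contains both linear matroid intersection and matching in general graphs.

Agarwala, Alekseev and Vinciguerra placed linear matroid intersection in polynomial-time catalytic logspace ($\CLP$), and asked whether catalytic logspace also contains linear matroid parity. Later work gave $\CLP$ algorithms for unweighted matching in general graphs, and for approximating the optimum of linear matroid parity.

We show that linear matroid parity can be solved exactly in $\CLP$, even with polynomially bounded weights. The result holds over the rationals and all finite fields, and extends to linear delta-matroids. It rests on a local-to-global theorem for symbolic Pfaffians with rank-two coefficients. A substitution attains the true degree of the Pfaffian whenever no change to a single variable raises the degree of any polynomial in a short explicit list.
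\end{abstract}

\section{Introduction}

\subsection{Catalytic Computing}

A catalytic machine, as defined by Buhrman et al.~\cite{BCKLS}, has a small work tape and a large borrowed tape. The borrowed tape arrives filled with arbitrary data and has to be returned with the same data on it. Logarithmic work space and polynomial borrowed space give the class $\CL$. Adding a polynomial time bound gives $\CLP$. By~\cite{BCKLS},
\[
\TC^1\subseteq\CLP\subseteq\CL\subseteq\mathsf{ZPP}.
\]

Matching problems have become the main test of how far $\CL$ reaches beyond $\TC^1$. Agarwala and Mertz~\cite{AM} solved bipartite matching in $\CLP$, and Agarwala, Alekseev and Vinciguerra~\cite{AAV} extended this to linear matroid intersection. The first open problem in~\cite{AAV} is to do the same for linear matroid parity.

The closest result so far is due to Chakraborty, Datta, Kusre, Mukhopadhyay and Sinhababu~\cite{CDKMS}. In $\CLP$, they find a maximum-cardinality matching in a general graph, and they approximate the optimum of linear matroid parity within a factor $1-\epsilon$ for fixed $\epsilon>0$. They also point out that it is unclear how to solve weighted matching with their method.

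\subsection{Linear Matroid Parity}

Let $(a_1,b_1),\dots,(a_m,b_m)$ be pairs of vectors over a field $\F$. A set $I\subseteq[m]$ is a \emph{matching} if the $2|I|$ vectors $a_i,b_i$ with $i\in I$ are linearly independent. There are two basic special cases.
\begin{itemize}
\item \textbf{Matching in general graphs:} represent an edge $uv$ by the pair of unit vectors $(e_u,e_v)$.
\item \textbf{Linear matroid intersection:} if an element has column $u$ in the first matroid and column $v$ in the second, represent it by the pair $((u,0),(0,v))$.
\end{itemize}

Lov\'asz~\cite{Lov81} showed how to find a largest matching in polynomial time. The weighted problem resisted deterministic algorithms for more than three decades, until the work of Iwata and Kobayashi~\cite{IK}. For the generalization to linear delta-matroids, there is a deterministic algorithm in the unweighted case~\cite{GIM} and a randomized one in the weighted case~\cite{KW}.

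The parallel complexity of parity is less well understood than that of the two special cases. Linear matroid intersection was recently placed in $\NC$~\cite{CGGRT}, and general matching is in quasi-$\NC$~\cite{ST}. For linear matroid parity, we know of a quasi-$\NC$ algorithm only for the fractional relaxation~\cite{GOR}.

\subsection{Algebraic Local Search}

Write $a\wedge b=ab^{T}-ba^{T}$. The monomials of the Pfaffian of $\sum_i x_i\,a_i\wedge b_i$ correspond to the matchings that span the whole space~\cite{Lov79}. After replacing $x_i$ by $t^{w_i}x_i$, the degree in $t$ is the maximum weight of such a matching. This formulation is also the starting point of~\cite{IK}.

A random substitution for the $x_i$ is likely to preserve the degree. The difficulty is to certify that a given substitution does so. For the \emph{rank} of a mixed matrix or a Tutte matrix, Geelen~\cite{Gee99,Gee00} found such a certificate. He showed that a substitution is optimal if no change to one variable improves it in a suitable order. The algorithms of~\cite{CDKMS} turn Geelen's theorems into compression schemes for the catalytic tape. We follow the same plan, and supply a theorem of this kind that covers arbitrary pairs of vectors and weights.

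\subsection{Our Results}

Throughout, $\F$ is $\mathbb{Q}$ or a finite field, and weights are integers written in unary.

\begin{theorem}\label{thm:main}
$\wlmp\in\CLP$. That is, given weighted pairs of vectors and an integer $s$, a $\CLP$ algorithm finds a matching of size $s$ and maximum weight, or reports that there is no matching of size $s$.
\end{theorem}

Negating the weights gives minimum weight, and trying every $s$ gives maximum cardinality. Theorem~\ref{thm:main} therefore answers the question of~\cite{AAV} and contains their main theorem. It also contains the general matching theorem of~\cite{CDKMS}, and replaces their approximation for parity by an exact solution. To our knowledge, even the special case of minimum-weight perfect matching in general graphs was not known to be in $\CL$.

We derive Theorem~\ref{thm:main} from a more general statement, which allows a constant term and polynomial entries.

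\begin{theorem}\label{thm:pfaffian}
Let $A(x)=A_0+\sum_{i=1}^m x_i\,a_i\wedge b_i$, where $A_0$ is an alternating matrix and $a_i,b_i$ are vectors over $\F[t]$. A $\CLP$ algorithm computes $\deg_t\Pf A(x)$. If the Pfaffian is nonzero, it also finds a monomial in $x$ whose coefficient has this degree.
\end{theorem}

There are two further consequences.
\begin{enumerate}
\item Weighted linear delta-matroid parity is in $\CLP$ (Corollary~\ref{cor:apps}). We are not aware of an earlier deterministic polynomial-time algorithm for it, even with unary weights.
\item All these optimum values can be computed in zero-error randomized $\NC^2$ (Corollary~\ref{cor:zpnc}).
\end{enumerate}
The proofs use no earlier algorithm or min-max theorem for matroid parity.

\subsection{Proof Overview}

We associate with $A(x)$ a list of $O(m^3)$ \emph{test polynomials}, each built from the determinant and cofactors of $A(x)$. A point $\alpha\in\F^m$ is \emph{stable} if changing one coordinate never raises the $t$-degree of a test polynomial. The main step is to show that every stable point satisfies
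\[
\deg_t\Pf A(\alpha)=\deg_t\Pf A(x).
\]

The coefficients of $\Pf A(\alpha+y)/\Pf A(\alpha)$, as a polynomial in $y$, are exponentially many Pfaffians of the form $\omega(u,v)=u^TA(\alpha)^{-1}v$. We must show that none of them has positive degree. We do this in three steps.
\begin{enumerate}
\item We replace each pair $(a_i,b_i)$ by a pair $(p_i,q_i)$ with the same wedge product, normalized against a fixed vector.
\item The derivatives of $\omega(p_i,p_j)$ and $\omega(p_i,q_j)$ are quadratic expressions in values of $\omega$. Stability bounds these derivatives, which gives three inequalities, each involving at most four pairs.
\item These inequalities bound all the Pfaffians. We change basis along a maximum spanning tree for the degrees of the $\omega(p_i,p_j)$. Large entries of $\omega$ are then confined to clusters of odd size, and a term of the Pfaffian cannot pair up a whole odd cluster internally.
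\end{enumerate}
The clusters play the role of blossoms. For graphs, Cygan, Gabow and Sankowski~\cite{CGS} similarly recover blossoms as threshold components of algebraically computed edge weights.

The algorithm then follows the compress-or-random method of Cook, Li, Mertz and Pyne~\cite{CLMP}, as in~\cite{AM,AAV,CDKMS}. It reads candidate points from the catalytic tape. A stable point gives the answer. At an unstable point, one coordinate is a root of a polynomial of degree at most six that is determined by the other coordinates, so the point can be compressed. If every candidate is unstable, the freed space is enough to run local search directly. Finally, we pass from the optimum value to an optimal solution by catalytic isolation~\cite{AM,ACD}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model and the problems. Section~\ref{sec:tree} proves the spanning tree bound, and Section~\ref{sec:stable} deduces that stable points are optimal. Section~\ref{sec:search} shows how to recognize and find stable points. Section~\ref{sec:final} gives the catalytic algorithm. Two routine proofs are deferred to the Appendix.

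\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, $x^I=\prod_{i\in I}x_i$ and $w(I)=\sum_{i\in I}w_i$. The symbol $\deg$ always denotes the degree in $t$, with $\deg 0=-\infty$ and $\deg(f/g)=\deg f-\deg g$. For $g\in\F(t)$ we put $|g|=2^{\deg g}$, so that
\[
|fg|=|f|\,|g|\qquad\text{and}\qquad|f+g|\le\max\{|f|,|g|\}.
\]
Polynomials in $t$ are given by their full lists of coefficients. Rationals are written in binary, and a finite field is specified by a prime and an irreducible polynomial.

\subsection{Catalytic Computation}

\begin{definition}[$\CLP$]
On inputs of length $N$, a $\CLP$ algorithm has a read-only input tape, a write-only output tape, $O(\log N)$ bits of work space, and a catalytic tape of $\poly(N)$ bits. For every initial content of the catalytic tape, it must print a correct answer, restore that content, and halt within $\poly(N)$ steps.
\end{definition}

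As in~\cite{AM,AAV}, when a search problem has several correct answers, the one printed may depend on the catalytic tape.

A constant number of single-valued $\CLP$ subroutines can be composed in the usual way. Each gets its own area of the catalytic tape, and its output bits are recomputed on demand. A subroutine may read its input from a part of the catalytic tape outside its own area.

\begin{theorem}[\cite{BCKLS}]\label{thm:tc1}
Functions in logspace-uniform $\TC^1$ are computable in $\CLP$.
\end{theorem}

We apply this to sums, products and determinants of matrices over $\F[t]$, all of which are in uniform $\TC^1$. Indeed, clearing denominators or lifting to characteristic zero gives integer polynomials in a constant number of variables. Substituting large powers of two for these variables leaves an integer computation, and integer determinants are in $\mathsf{GapL}\subseteq\TC^1$~\cite{MV}. The answer is recovered by integer and polynomial division~\cite{HAB}.

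\subsection{Pfaffians}

A matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. The Pfaffian of an alternating matrix $C$ of order $2n$ is a signed sum, over the partitions of $[2n]$ into pairs $u<v$, of the products $\prod C_{uv}$. The empty Pfaffian is $1$. We use the standard identities
\[
(\Pf C)^2=\det C,\qquad \Pf(U^TCU)=\det U\cdot\Pf C\quad\text{for square }U.
\]
The inverse of an invertible alternating matrix is alternating, in every characteristic. For an alternating bilinear form $\omega$, we write $\Pf_\omega(u_1,\dots,u_{2s})$ for the Pfaffian of the matrix $(\omega(u_i,u_j))_{i,j}$. The next identity is standard, and we prove it in the Appendix.

\begin{lemma}\label{lem:expand}
Let $C$ be an invertible alternating matrix over a field, and let $\omega(u,v)=u^TC^{-1}v$. For any vectors $p_i,q_i$ and variables $y_i$,
\[
\Pf\Big(C+\sum_{i=1}^m y_i\,p_i\wedge q_i\Big)
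=\Pf C\cdot\sum_{S\subseteq[m]}\pm\,y^S\,\Pf_\omega(p_i,q_i:i\in S).
\]
\end{lemma}

\begin{definition}[Pencils]
A \emph{pencil} is a matrix $A(x)=A_0+\sum_{i=1}^m x_i\,a_i\wedge b_i$, given by an alternating matrix $A_0\in\F[t]^{2n\times2n}$ and vectors $a_i,b_i\in\F[t]^{2n}$.
\end{definition}

Applying Lemma~\ref{lem:expand} with a generic $C$ shows that the Pfaffian of a pencil is multilinear in $x$. We may thus write $\Pf A(x)=\sum_{I\subseteq[m]}f_I(t)\,x^I$.

\begin{definition}[\pfdeg]
Let $\opt(A)=\deg\Pf A(x)=\max_I\deg f_I$. A set $I$ is \emph{optimal} if $f_I\ne0$ and $\deg f_I=\opt(A)$. Given a pencil $A$, the task is to compute $\opt(A)$ and, unless it is $-\infty$, an optimal set.
\end{definition}

Neither $\opt(A)$ nor the optimal sets change when $\F$ is replaced by an extension field.

\subsection{Matroids and Delta-Matroids}

The problem \wlmp{} was defined in Theorem~\ref{thm:main}. Its analogue for delta-matroids is as follows.

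\begin{definition}[\wdmp]
The input is an alternating matrix $C$ over $\F$ indexed by a set $V$, a subset $Z\subseteq V$, and a partition of $V$ into weighted pairs. A set $U\subseteq V$ is \emph{feasible} if the principal submatrix $C[U\triangle Z]$ is nonsingular. The task is to find a feasible union of pairs of maximum weight, or to report that there is none.
\end{definition}

\begin{lemma}\label{lem:reduce}
From an instance of either problem one can compute in logspace a pencil $A$ such that $\opt(A)=-\infty$ exactly when the instance has no solution. Every optimal set of $A$, restricted to the indices of the input pairs, is a solution of maximum weight. This weight differs from $\opt(A)$ by a logspace-computable integer.
\end{lemma}

The reductions are given in the Appendix.

\section{Bounding a Pfaffian with a Spanning Tree}\label{sec:tree}

This section contains the combinatorial part of the proof. It shows that inequalities on at most four pairs of vectors control a Pfaffian on any number of pairs.

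\begin{lemma}\label{lem:tree}
Let $\omega$ be an alternating bilinear form over $\F(t)$. Let $p_i,q_i$ be vectors indexed by $i\in S\subseteq[m]$, and put $p_0=q_0=0$. Suppose that for all $i,j,k\in S$,
\begin{align}
|\omega(p_i,q_j)|&\le1,\tag{I1}\label{I1}\\
|\omega(p_j,p_k)|\cdot|\omega(p_i,q_j-q_k)|&\le\max\{|\omega(p_i,p_j)|,\,|\omega(p_i,p_k)|\}.\tag{I2}\label{I2}
\end{align}
Suppose also that for all $i,k\in S$ and all $v=q_j-q_l$ with $j,l\in S\cup\{0\}$,
\begin{equation}
|\omega(p_i,p_k)|\cdot|\omega(q_i-q_k,v)|\le\max\{|\omega(p_i,v)|,\,|\omega(p_k,v)|\}.\tag{I3}\label{I3}
\end{equation}
Then $|\Pf_\omega(p_i,q_i:i\in S)|\le1$.
\end{lemma}

\begin{proof}
Choose a real $\epsilon>0$ such that $\epsilon\,|\omega(q_i-q_k,q_j-q_l)|\le1$ for all $i,j,k,l\in S\cup\{0\}$. Give the complete graph on $S\cup\{0\}$ the edge weights
\[
c(ij)=\max\{\epsilon,\,|\omega(p_i,p_j)|\},
\]
and let $T$ be a spanning tree of maximum weight. For $\tau>0$, let $T_\tau$ be the spanning forest formed by the edges of $T$ of weight at least $\tau$. By maximality, every edge on the path in $T$ from $i$ to $j$ has weight at least $c(ij)$. Hence
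\begin{equation}\label{eq:mst}
|\omega(p_i,p_j)|\ge\tau\quad\Longrightarrow\quad i\text{ and }j\text{ lie in the same component of }T_\tau.
\end{equation}

\medskip\noindent\emph{Changing basis.}
An \emph{object} is a vertex in $S$ or an edge of $T$, so there are $2|S|$ objects. Root $T$ at $0$. To each object $X$ we assign a vector $u_X$ and a positive number $\lambda_X$:
\begin{itemize}
\item for a vertex $i\in S$, let $u_i=p_i$ and $\lambda_i=1$;
\item for an edge $e$ joining $j$ to its parent $k$, let $u_e=q_j-q_k$ and $\lambda_e=c(e)$.
\end{itemize}
If parents are listed before their children, the $u_e$ arise from $(q_j)_{j\in S}$ by a triangular matrix with ones on the diagonal. So the Pfaffian of the vectors $u_X$ equals, up to sign, the Pfaffian we want to bound. For distinct objects, put
\[
\gamma(X,Y)=\lambda_X\lambda_Y\,|\omega(u_X,u_Y)|.
\]

\medskip\noindent\emph{Claim.} If $\gamma(X,Y)\ge\tau>0$, then one component of $T_\tau$ contains both $X$ and $Y$, each as a vertex or as an edge.

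\medskip
For $\tau\le\epsilon$ we have $T_\tau=T$, and the claim is immediate. For $\tau>\epsilon$ there are three cases.
\begin{enumerate}
\item \emph{Two vertices.} This is~\eqref{eq:mst}.

\item \emph{A vertex $i$ and an edge $e=jk$.} By~\eqref{I1} we have $|\omega(p_i,u_e)|\le1$, so $c(e)\ge\tau>\epsilon$. Thus $e$ is an edge of $T_\tau$, both its ends are in $S$, and $c(e)=|\omega(p_j,p_k)|$. The left side of~\eqref{I2} is now $\gamma(i,e)$. So one of $|\omega(p_i,p_j)|$ and $|\omega(p_i,p_k)|$ is at least $\tau$. By~\eqref{eq:mst}, $i$ lies in the component of $e$.

\item \emph{Two edges $e=ik$ and $e'$, with $c(e)\ge c(e')$.} If $c(e)=\epsilon$, the choice of $\epsilon$ gives $\gamma(e,e')\le\epsilon<\tau$, a contradiction. Hence $i,k\in S$ and $c(e)=|\omega(p_i,p_k)|$. Apply~\eqref{I3} with $v=u_{e'}$ and multiply by $c(e')$ to get
\[
\tau\le\gamma(e,e')\le\max\{\gamma(i,e'),\,\gamma(k,e')\}.
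\]
By the second case, $e'$ is an edge of $T_\tau$ whose component contains an end of $e$. Since $c(e)\ge c(e')\ge\tau$, this component contains $e$ as well.
\end{enumerate}
This proves the claim.

\medskip\noindent\emph{Counting pairs.}
Fix a term of the Pfaffian, that is, a partition of the objects into $|S|$ pairs. A component of $T_\tau$ with $s$ edges has $s+1$ vertices. It therefore contains at most $2s+1$ objects, and so at most $s$ of the pairs. By the claim, the number of pairs with $\gamma\ge\tau$ is at most the number of edges of $T_\tau$.

List the values of $\gamma$ on the pairs as $\gamma_1\ge\dots\ge\gamma_{|S|}$, and the edge weights of $T$ as $c_1\ge\dots\ge c_{|S|}$. Taking $\tau=\gamma_g$ whenever $\gamma_g>0$ shows that $\gamma_g\le c_g$ for every $g$. Each object occurs in exactly one pair, so
\[
\prod_{\text{pairs }\{X,Y\}}|\omega(u_X,u_Y)|=\frac{\gamma_1\cdots\gamma_{|S|}}{c_1\cdots c_{|S|}}\le1.
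\]
Every term of the Pfaffian thus has degree at most $0$, and so does their sum.
\end{proof}

\section{Stable Points Attain the Optimum}\label{sec:stable}

We now define the test polynomials, and show that stability implies the hypotheses of Lemma~\ref{lem:tree}.

\subsection{Rooted Pencils}

Our normalization involves some divisions. We first modify the pencil so that the denominators never vanish.

\begin{definition}[Rooted pencils]
A pencil $A$ is \emph{rooted} at $r\in\F[t]^{2n}$ if, for every $\alpha\in\F^m$, the matrix $A(\alpha)$ is invertible over $\F(t)$ and $r^TA(\alpha)^{-1}b_j\ne0$ for all $j\in[m]$.
\end{definition}

\begin{lemma}\label{lem:root}
Computing $\opt(A)$ reduces in logspace to the same problem for a pencil given together with a root. The new pencil remains rooted over every extension of $\F$.
\end{lemma}

\begin{proof}
Discard the indices with $b_i=0$. Choose $D\ge1$ larger than the degree of every entry of $A_0$, $a_i$ and $b_i$, and let $L=2nD$. Let $J$ be block diagonal with $n$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Define
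\[
A'(x)=J+t^LA(x),\qquad r=(1,t^D,t^{2D},\dots,t^{(2n-1)D})^T.
\]
Then $A'$ is a pencil with pairs $(t^La_i,b_i)$.

Modulo $t^L$ we have $\det A'(\alpha)\equiv1$ and $r^T\adj(A'(\alpha))\,b_j\equiv r^TJ^{-1}b_j$. In the last polynomial, the entries of $b_j$ occupy disjoint ranges of exponents below $L$. It is therefore nonzero modulo $t^L$, and $A'$ is rooted at $r$.

Each term of $\Pf A'(x)-t^{nL}\Pf A(x)$ uses at most $n-1$ entries of $t^LA(x)$. Its degree is at most $(n-1)(L+2D)<nL$. Hence $\opt(A')<nL$ if $\Pf A(x)=0$, and $\opt(A')=nL+\opt(A)$ otherwise.
\end{proof}

If no variable remains, the optimum is half the degree of a determinant. For the rest of this section, $A$ is a pencil with $m\ge1$ variables, rooted at $r$.

\subsection{Test Polynomials}

Define the following polynomials and polynomial vectors in $x$ and $t$:
\[
\delta=\det A(x),\qquad \Omega(u,v)=u^T\adj(A(x))\,v,
\]
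\[
\hat\beta_j=\Omega(r,b_j),\qquad \hat p_j=\Omega(r,b_j)\,a_j-\Omega(r,a_j)\,b_j.
\]

\begin{definition}[Test polynomials]
The list $\Tests$ consists of
\[
\delta,\qquad\hat\beta_j,\qquad\Omega(\hat p_i,\hat p_j),\qquad\Omega(\hat p_i,b_j),\qquad\Omega(\hat p_i,\ \hat\beta_l\,b_j-\hat\beta_j\,b_l)
\]
for all $i,j,l\in[m]$. It has at most $5m^3$ members.
\end{definition}

\begin{definition}[Stable points]
For $P\in\Tests$, $\alpha\in\F^m$ and $k\in[m]$, let $P_{\alpha,k}\in\F[x_k,t]$ be obtained from $P$ by setting $x_j=\alpha_j$ for all $j\ne k$. The pair $(P,k)$ \emph{drops} at $\alpha$ if $\deg P(\alpha)<\deg P_{\alpha,k}$. The point $\alpha$ is \emph{stable} if no pair drops at it.
\end{definition}

\subsection{The Local-to-Global Theorem}

\begin{theorem}\label{thm:stable}
If $\alpha$ is stable, then $\opt(A)=\deg\Pf A(\alpha)=\frac12\deg\det A(\alpha)$.
\end{theorem}

\begin{proof}
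We work over the field $\F(t)(x)$, with formal derivatives $\partial_k=\partial/\partial x_k$. Let $\omega(u,v)=u^TA(x)^{-1}v=\Omega(u,v)/\delta$. For $j\in[m]$ put
\[
\beta_j=\omega(r,b_j),\qquad p_j=\omega(r,b_j)\,a_j-\omega(r,a_j)\,b_j,\qquad q_j=b_j/\beta_j,
\]
and let $q_0=0$. Since $A$ is rooted, all of these are defined at $\alpha$. They satisfy
\begin{equation}\label{eq:normal}
p_j\wedge q_j=a_j\wedge b_j,\qquad\omega(r,p_j)=0,\qquad\omega(r,q_j)=1\qquad(j\in[m]).
\end{equation}
Write $B_{ij}=\omega(p_i,p_j)$ and $M_{ij}=\omega(p_i,q_j)$. In particular, $M_{i0}=0$.

\medskip\noindent\emph{Step 1: Stability bounds derivatives.}
Call a rational function $R$ \emph{tame} if it is defined at $\alpha$ and $|(\partial_kR)(\alpha)|\le|R(\alpha)|$ for all $k$. Every $P\in\Tests$ is tame, because
\[
\deg(\partial_kP)(\alpha)\le\deg P_{\alpha,k}=\deg P(\alpha).
\]
By the product rule, a product of tame functions is tame. By the quotient rule, so is a quotient of tame functions whose denominator is nonzero at $\alpha$. Since $p_i=\hat p_i/\delta$, the following functions are tame for all $i,j,l\in[m]$:
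\[
\beta_j=\frac{\hat\beta_j}{\delta},\qquad
B_{ij}=\frac{\Omega(\hat p_i,\hat p_j)}{\delta^3},\qquad
M_{ij}=\frac{\Omega(\hat p_i,b_j)}{\delta\hat\beta_j},\qquad
M_{ij}-M_{il}=\frac{\Omega(\hat p_i,\hat\beta_lb_j-\hat\beta_jb_l)}{\delta\hat\beta_j\hat\beta_l}.
\]
Thus $\omega(p_i,q_j-q_l)$ is tame for all $j,l\in\{0,\dots,m\}$.

\medskip\noindent\emph{Step 2: Computing the derivatives.}
By~\eqref{eq:normal}, we have $\partial_k(A^{-1})=-A^{-1}(p_k\wedge q_k)A^{-1}$. So for any vectors $u,v$ over $\F(t)(x)$,
\begin{equation}\label{eq:domega}
\partial_k\,\omega(u,v)=\omega(p_k,u)\,\omega(q_k,v)+\omega(u,q_k)\,\omega(p_k,v)+\omega(\partial_ku,v)+\omega(u,\partial_kv).
\end{equation}
If $v$ does not depend on $x$, then \eqref{eq:normal} and~\eqref{eq:domega} give $\partial_k\,\omega(r,v)=\omega(p_k,v)$. Consequently,
\begin{gather}
\partial_k\beta_j=M_{kj}\beta_j,\qquad\partial_kq_j=-M_{kj}\,q_j,\label{eq:dq}\\
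\partial_kp_j=\omega(p_k,b_j)\,a_j-\omega(p_k,a_j)\,b_j=M_{kj}\,p_j-B_{kj}\,q_j.\label{eq:dp}
\end{gather}
The last equality holds because, for a linear functional $\phi$, the vector $\phi(b)a-\phi(a)b$ depends only on $a\wedge b$. Taking $u=p_i$ in~\eqref{eq:domega} and using~\eqref{eq:dp}, we get
\begin{equation}\label{eq:master}
\partial_k\,\omega(p_i,v)=B_{ki}\,\omega(q_k-q_i,v)+M_{ik}\,\omega(p_k,v)+M_{ki}\,\omega(p_i,v)+\omega(p_i,\partial_kv).
\end{equation}
We need two instances of~\eqref{eq:master}. For $v=p_j$, it reads
\begin{equation}\label{eq:dB}
\partial_kB_{ij}=B_{ki}(M_{ji}-M_{jk})+B_{ij}(M_{ki}+M_{kj})-B_{kj}(M_{ij}-M_{ik}).
\end{equation}
For $v=q_j-q_l$ with $j,l\in\{0,\dots,m\}$, equation~\eqref{eq:dq} gives $\partial_kv=-M_{kj}\,v-\omega(p_k,v)\,q_l$. Hence
\begin{equation}\label{eq:dM}
\partial_k\,\omega(p_i,v)=B_{ki}\,\omega(q_k-q_i,v)+(M_{ik}-M_{il})\,\omega(p_k,v)+(M_{ki}-M_{kj})\,\omega(p_i,v).
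\end{equation}

\medskip\noindent\emph{Step 3: The three inequalities.}
From now on, all functions and vectors are evaluated at $\alpha$.
\begin{itemize}
\item Since $\beta_j$ is tame and nonzero, \eqref{eq:dq} gives $|M_{kj}|\le1$. This is~\eqref{I1}.
\item Solve~\eqref{eq:dB} for its last term. Using \eqref{I1} and the tameness of $B_{ij}$, we get
\[
|B_{kj}|\cdot|M_{ij}-M_{ik}|\le\max\{|B_{ij}|,\,|B_{ki}|\}.
\]
This is~\eqref{I2}.
\item Solve~\eqref{eq:dM} for the first term on its right side. Using \eqref{I1} and the tameness of $\omega(p_i,v)$, we get
\[
|B_{ki}|\cdot|\omega(q_k-q_i,v)|\le\max\{|\omega(p_i,v)|,\,|\omega(p_k,v)|\}.
\]
This is~\eqref{I3}.
\end{itemize}

Lemma~\ref{lem:tree} now gives $|\Pf_\omega(p_i,q_i:i\in S)|\le1$ for every $S\subseteq[m]$. By~\eqref{eq:normal},
\[
A(\alpha+y)=A(\alpha)+\sum_iy_i\,p_i\wedge q_i.
\]
So by Lemma~\ref{lem:expand}, the coefficient of each $y^S$ in $\Pf A(\alpha+y)$ has degree at most $\deg\Pf A(\alpha)$, with equality for $S=\emptyset$. Translating the variables by $\alpha\in\F^m$ preserves the degree in $t$. Therefore $\opt(A)=\deg\Pf A(\alpha)$.
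\end{proof}

\section{Recognizing and Finding Stable Points}\label{sec:search}

Theorem~\ref{thm:stable} reduces computing the optimum of a rooted pencil to obtaining one stable point. We look for it in a small grid.

Let $\ell$ be the least integer with $2^{\ell-1}\ge6m|\Tests|$. Fix a set $\Gamma\subseteq\F$ of size $2^\ell=\poly(m)$, and identify it with $\{0,1\}^\ell$. Over $\mathbb{Q}$ we take $\{0,\dots,2^\ell-1\}$, and over a finite field we take the first $2^\ell$ elements. If $|\F|<2^\ell$, we first pass to an extension of size between $2^\ell$ and $2^{2\ell}$. Exhaustive search finds such an extension, and an embedding of $\F$ into it, in logspace.

\begin{lemma}\label{lem:drop}
Let $P\in\Tests$ and $k\in[m]$.
\begin{enumerate}
\item For any fixed values $\alpha_j$ with $j\ne k$, the pair $(P,k)$ drops for at most six values of $\alpha_k$.
\item Given the rooted pencil and $\alpha\in\Gamma^m$, one can decide in $\TC^1$ whether $(P,k)$ drops at $\alpha$.
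\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $x_k$ in $A(x)$ has rank at most two, so every minor of $A(x)$ has degree at most two in $x_k$. Each test polynomial is an $\F[t]$-linear combination of products of at most three minors. It thus has degree at most six in $x_k$.

If $P_{\alpha,k}=0$, there is no drop. Otherwise, the leading coefficient of $P_{\alpha,k}$ with respect to $t$ is a nonzero polynomial in $x_k$ of degree at most six. A drop occurs exactly when $\alpha_k$ is one of its roots. This proves the first part.

It also shows that $\deg P_{\alpha,k}$ is the maximum of $\deg P$ over any seven distinct values of the $k$th coordinate. So the second part needs only eight evaluations of $P$. Each is a constant-depth composition of determinants, matrix products and sums over $\F[t]$.
\end{proof}

The catalytic algorithm will fall back on the following local search.

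\begin{lemma}\label{lem:polytime}
\pfdeg{} can be solved in deterministic polynomial time.
\end{lemma}

\begin{proof}
To compute the optimum, apply Lemma~\ref{lem:root} and start at any $\alpha\in\Gamma^m$. While some pair $(P,k)$ drops, replace $\alpha_k$ by a value in $\Gamma$ at which no pair $(P',k)$ with $P'\in\Tests$ drops. Such a value exists by Lemma~\ref{lem:drop}, since $|\Gamma|>6|\Tests|$.

After this step, each $\deg P'(\alpha)$ equals $\deg P'_{\alpha,k}$, which is at least its previous value. For $P'=P$ the increase is strict. These degrees lie in $\{-\infty,0,1,\dots,\poly(N)\}$, where $N$ is the input length. So we reach a stable point after polynomially many steps, and Theorem~\ref{thm:stable} gives the optimum.

Now suppose that $\opt(A)\ne-\infty$ for the input pencil $A$. For $i=1,\dots,m$, permanently set $x_i=0$ if doing so preserves the optimum. Let $I$ be an optimal set of the final pencil. It is optimal for every earlier pencil too, and it contains only surviving indices. A surviving index belonged to all optimal sets when it was examined, so it belongs to $I$. The surviving indices therefore form an optimal set.
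\end{proof}

\begin{corollary}\label{cor:zpnc}
The value $\opt(A)$ can be computed in zero-error randomized $\NC^2$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:root}. By Lemma~\ref{lem:drop}, a uniformly random $\alpha\in\Gamma^m$ is unstable with probability at most $6m|\Tests|/2^\ell\le1/2$. Stability can be checked in $\TC^1\subseteq\NC^2$. If $\alpha$ is stable, use Theorem~\ref{thm:stable}. Otherwise, report failure.
\end{proof}

\section{Final Algorithm}\label{sec:final}

We compress the catalytic tape twice, once to compute the optimum and once to find an optimal set. Both uses fit the following form of the method of~\cite{CLMP}.

\begin{lemma}\label{lem:compress}
Consider a search problem that has a deterministic polynomial-time algorithm. Let $m,H\le\poly(N)$ be positive integers computable in logspace from the input, and let $\ell$ be least with $2^{\ell-1}\ge6mH$. Suppose that each input has a predicate $\Bad(\alpha,h,k)$, defined for $\alpha\in(\{0,1\}^\ell)^m$, $h\in[H]$ and $k\in[m]$, with the following properties.
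\begin{enumerate}
\item Given the input and $(\alpha,h,k)$, the predicate can be decided in $\CLP$.
\item Once $h$, $k$ and all $\alpha_j$ with $j\ne k$ are fixed, it holds for at most six values of $\alpha_k$.
\item Given the input and a point $\alpha$ at which it fails for all $(h,k)$, a $\CLP$ algorithm solves the problem.
\end{enumerate}
Then the problem is in $\CLP$.
\end{lemma}

\begin{proof}
Let $Q=\poly(N)$ bound the number of bits of memory used by the polynomial-time algorithm. Divide the catalytic tape into $Q$ blocks and a separate area for subroutines. Each block has $m$ cells of $\ell$ bits and is read as a point $\alpha$.

\medskip\noindent\emph{Compression.}
Suppose $\Bad(\alpha,h,k)$ holds. By trying all $2^\ell$ values of the $k$th coordinate, compute the position $\rho\in[6]$ of $\alpha_k$ in the sorted list of bad values. Copy cell $1$ to cell $k$. Then overwrite cell $1$ with a zero bit followed by an $(\ell-1)$-bit encoding of $(h,k,\rho)$. The first bit of the block is now free.

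\medskip\noindent\emph{Decompression.}
Read $(h,k,\rho)$ onto the work tape, and copy cell $k$ to cell $1$. All cells other than cell $k$ now hold their original values. Try all $2^\ell$ values of the $k$th coordinate, and write the $\rho$th bad value in cell $k$. This restores the block.

\medskip\noindent\emph{The algorithm.}
\begin{enumerate}
\item Scan the blocks in order. If the current block has a bad pair $(h,k)$, compress it and continue. Otherwise, solve the problem using property~3, and go to step~3.
\item If all $Q$ blocks have been compressed, run the polynomial-time algorithm with their first bits as its memory. Then reset those bits to zero.
\item Decompress all compressed blocks.
\end{enumerate}
The compressed blocks form an initial segment, so one counter identifies them. Apart from the subroutines, the work tape holds a constant number of counters and $\ell$-bit strings, and $\ell=O(\log N)$. There are polynomially many subroutine calls, and the tape is restored at the end.
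\end{proof}

\begin{lemma}\label{lem:value}
The value $\opt(A)$ can be computed in $\CLP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:root}, we may assume that $A$ is rooted. Apply Lemma~\ref{lem:compress} with $H=|\Tests|$, reading each block as a point of $\Gamma^m$. Let $\Bad(\alpha,h,k)$ say that $(P,k)$ drops at $\alpha$, where $P$ is the $h$th test polynomial.

Properties~1 and~2 follow from Lemma~\ref{lem:drop} and Theorem~\ref{thm:tc1}. For property~3, output $\frac12\deg\det A(\alpha)$, which is correct by Theorem~\ref{thm:stable}. Lemma~\ref{lem:polytime} supplies the polynomial-time algorithm.
\end{proof}

It remains to find an optimal set. Arvind, Chakraborty and Datta~\cite{ACD} showed that search reduces to weighted decision in catalytic logspace, building on the threshold elements of~\cite{MVV,AM}. We include the argument in the form we need.

\begin{theorem}[Restatement of Theorem~\ref{thm:pfaffian}]\label{thm:final}
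$\pfdeg\in\CLP$.
\end{theorem}

\begin{proof}
Compute $\opt(A)$ by Lemma~\ref{lem:value}. We may assume that it is finite and that $m\ge1$. We apply Lemma~\ref{lem:compress} with $H=1$, so now $\ell$ is least with $2^{\ell-1}\ge6m$.

Let $E=m(2^\ell+1)+1$. For $z\in\{0,\dots,2^\ell+1\}^m$, form the pencil $A^z$ by substituting $t^E$ for $t$ in $A$ and then multiplying each $a_i$ by $t^{z_i}$. Since $0\le z(I)<E$ for every $I$,
\[
\opt(A^z)=\max_I\big(E\deg f_I+z(I)\big)=E\cdot\opt(A)+\varphi(z),
\]
where $\varphi(z)$ is the maximum of $z(I)$ over the optimal sets $I$ of $A$. By Lemma~\ref{lem:value}, $\varphi$ is computable in $\CLP$.

Read each block of the tape as a vector $z\in[2^\ell]^m$. Call an optimal set a \emph{maximizer} if it attains $\varphi(z)$. Some maximizer contains $k$ if and only if $\varphi(z+e_k)=\varphi(z)+1$. Some maximizer omits $k$ if and only if $\varphi(z-e_k)=\varphi(z)$. Let $\Bad(z,1,k)$ say that both happen. This predicate is decidable in $\CLP$. It forces
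\[
z_k=\max_{I\text{ optimal},\ k\notin I}z(I)\ -\max_{I\text{ optimal},\ k\in I}z(I\setminus\{k\}),
\]
and the right side does not depend on $z_k$. So at most one value of $z_k$ is bad.

If no $k$ is bad, the maximizer is unique. It equals $\{k:\varphi(z+e_k)>\varphi(z)\}$, which can be printed in $\CLP$. Together with Lemma~\ref{lem:polytime}, this verifies all the hypotheses of Lemma~\ref{lem:compress}.
\end{proof}

Combining Theorem~\ref{thm:final} with Lemma~\ref{lem:reduce} gives the following, which includes Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:apps}
\wlmp{} and \wdmp{} are in $\CLP$.
\end{corollary}

\section{Conclusion and Open Problems}

The degree of a symbolic Pfaffian with rank-two coefficients can be certified by changing one variable at a time. This puts weighted linear matroid parity in $\CLP$. Two natural strengthenings are not settled here.
\begin{enumerate}
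\item \emph{Exact weights.} Can a solution of a prescribed weight be found in $\CL$? For linear matroid intersection, this is the second question of~\cite{AAV}. Theorem~\ref{thm:stable} controls the leading coefficient in $t$, and says nothing about cancellation in the middle coefficients. A positive answer for parity would place exact matching in general graphs in $\mathsf{ZPP}$.
\item \emph{Binary weights.} The algorithm of~\cite{IK} runs in polynomial time for weights written in binary, whereas ours stores weights as exponents of $t$. We do not know a $\CL$ algorithm for binary weights, even for bipartite matching.
\end{enumerate}
It is also natural to ask whether a stable point can be found in deterministic $\NC$. By Theorem~\ref{thm:stable}, this would put the decision versions of linear matroid parity and general matching in $\NC$.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
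Let $U$ be the matrix with columns $p_1,q_1,\dots,p_m,q_m$. Let $Y$ be block diagonal with blocks $\left(\begin{smallmatrix}0&y_i\\-y_i&0\end{smallmatrix}\right)$, and let $G=U^TC^{-1}U$. Then $UYU^T=\sum_iy_i\,p_i\wedge q_i$, and the matrix determinant lemma gives
\[
\det(C+UYU^T)=\det C\cdot\det Y\cdot\det(Y^{-1}+G).
\]
Taking square roots,
\[
\Pf(C+UYU^T)=\pm\Pf C\cdot y_1\cdots y_m\cdot\Pf(Y^{-1}+G).
\]
Group the terms of the last Pfaffian by the set $S$ of blocks of $Y^{-1}$ that they do not use. The group for $S$ sums to $\pm\prod_{i\notin S}y_i^{-1}\cdot\Pf_\omega(p_i,q_i:i\in S)$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $w_1,\dots,w_m$ be the weights of the input pairs, and let $W$ be their largest absolute value.

\medskip\noindent\emph{Linear matroid parity.}
We use Lov\'asz's identity~\cite{Lov79}: for vectors in dimension $2n$,
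\begin{equation}\label{eq:lovasz}
\Pf\Big(\sum_ix_i\,a_i\wedge b_i\Big)=\sum_{|I|=n}x^I\det(a_i,b_i:i\in I).
\end{equation}
Let the input vectors lie in $\F^d$. If $2s>d$, there is no solution and we output a zero pencil. Otherwise, work in $\F^d\oplus\F^{d-2s}$, with standard basis $e_1,\dots,e_d,g_1,\dots,g_{d-2s}$. Take the pencil with $A_0=0$ and the following pairs:
\begin{itemize}
\item $(t^{W+w_i}a_i,\ b_i)$ for $i\in[m]$;
\item the auxiliary pairs $(e_u,g_j)$ for $u\in[d]$ and $j\in[d-2s]$.
\end{itemize}
A set of $d-s$ pairs that forms a basis uses each $g_j$ exactly once. It thus contains exactly $s$ input pairs, and these form a matching. Conversely, a matching of size $s$ extends to a basis of $\F^d$ by $d-2s$ unit vectors, which can be paired with the $g_j$. By~\eqref{eq:lovasz}, the nonzero coefficients $f_I$ are exactly those of these bases, and $\deg f_I=sW+w(I\cap[m])$.

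\medskip\noindent\emph{Linear delta-matroid parity.}
If $|Z|$ is odd, then $|U\triangle Z|$ is odd for every union of pairs $U$. There is then no solution, and we output a zero pencil.

Otherwise, add a new index $v'$ for each $v\in V\setminus Z$. The total number of indices is even, say $2n$. Let $C'$ be $C$, padded with zeros, plus $\sum_{v\notin Z}e_v\wedge e_{v'}$. Put $\bar v=v$ for $v\in Z$ and $\bar v=v'$ for $v\notin Z$. Writing the $i$th pair as $\{u_i,v_i\}$, define
\[
A(x)=t^WC'+\sum_{i=1}^mx_i\,(t^{W+w_i}e_{\bar u_i})\wedge e_{\bar v_i}.
\]
Fix $I\subseteq[m]$, and let $U$ be the union of the pairs in $I$. Up to sign, $f_I$ is $t^{nW+w(I)}$ times the Pfaffian of $C'$ with the indices $\bar v$, $v\in U$, deleted. In this Pfaffian, each surviving $v'$ can only be paired with $v$. Removing these forced pairs leaves the indices $(Z\setminus U)\cup(U\setminus Z)$. Hence
\[
f_I=\pm\,t^{nW+w(I)}\,\Pf C[U\triangle Z].
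\]
This is nonzero exactly when $U$ is feasible, and in that case its degree is $nW+w(I)$.
\end{proof}

\end{document}
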